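\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tors}{t}

\begin{document}

\title{On torsion-free tensor products over hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

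\begin{abstract}
Celikbas and Wiegand asked whether a nonzero torsion-free tensor product of modules over a hypersurface must have a torsion-free factor. We prove that the answer is yes in dimension one, and no in every dimension at least three, even over normal domains. For a three-dimensional isolated hypersurface singularity over a field, the answer is yes exactly when the ring is factorial. We also construct, over a factorial hypersurface of dimension five, a module with torsion whose tensor square is torsion-free.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring and modules are finitely generated. We write $\tors(M)$ for the torsion submodule of $M$, and say that $M$ \emph{has torsion} if $\tors(M)\neq 0$. The ring $R$ is a \emph{hypersurface} if its completion is a regular local ring modulo a principal ideal.

Our purpose is to construct, over hypersurface domains, modules $M$ and $N$ that both have torsion although $M\otimes_RN$ is torsion-free; see Theorem \ref{main} and Examples \ref{divisor} and \ref{pfaffian}. Two classical theorems limit where such modules can be found.

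\begin{thm}[Auslander \cite{Au} and Lichtenbaum \cite{Li}]\label{AL}
Let $R$ be regular and let $M$ and $N$ be nonzero modules. If $M\otimes_RN$ is torsion-free, then so are $M$ and $N$.
\end{thm}

Over hypersurface domains one has the following consequence of the second rigidity theorem.

\begin{thm}[Huneke and Wiegand \cite{HW}; see also {\cite[1.3]{CP}}]\label{HW}
Let $R$ be a hypersurface domain and let $M$ and $N$ be nonzero modules. If $M\otimes_RN$ is reflexive, then so are $M$ and $N$.
\end{thm}

Over a hypersurface, one factor of a torsion-free tensor product may have torsion. For $R=k[\![x,y]\!]/(xy)$, for instance, we have $R/(x)\otimes_RR/(x^2)\cong R/(x)$. Constapel \cite{Co} found an example in which both factors have torsion, but her ring $k[\![t^8,\dots,t^{14}]\!]$ is not a complete intersection. This led to the problem that we address.

\begin{ques}[Celikbas and Wiegand {\cite[Question 2.10]{CW}}]\label{Q}
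Suppose $M$ and $N$ are nonzero modules over a complete intersection $R$, and $M\otimes_RN$ is torsion-free. Is one of $M$ and $N$ necessarily torsion-free? Is this so when $R$ is a hypersurface, when $R$ is a domain, or when $\dim R=1$?
\end{ques}

Auslander's argument gives an affirmative answer over reduced rings whose modules are all Tor-rigid \cite[Theorem 2.1]{CW}, and Dao \cite{Da1} established Tor-rigidity over several classes of hypersurfaces. There are also results under stronger depth conditions on $M\otimes_RN$; see \cite{CLM,CP,CS}. In the negative direction, the closest work over hypersurfaces is that of Celikbas and Takahashi \cite{CT}. They exhibit a reflexive tensor product with one non-reflexive factor. In their examples the ring is not a domain, and the other factor is reflexive.

The last step of our construction adapts a map from theirs. They use the Auslander transpose of $R/\fp$, which is the cokernel of the map $R\to R^n$ given by the generators of a prime ideal $\fp$. Tensoring a torsion-free module with it costs at most one unit of depth, and its defect at $\fp$ is hidden by choosing the other factor with $\fp$ outside its support. Over a domain, the factors of a nonzero torsion-free tensor product have full support, so a defect must be hidden in another way. We attach a copy of $k$ to a direct sum of copies of a module $X$ in such a way that the transpose $Y$ of $X$ cannot detect it, and do the same with $X$ and $Y$ interchanged. We then combine the two constructions by means of the map $R\to Y^n$ given by the generators of $Y$. This again costs at most one unit of depth.

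In Section 2 we first answer Question \ref{Q} affirmatively for one-dimensional hypersurfaces (Corollary \ref{dimone}). We then prove the main theorem, which yields counterexamples over normal hypersurface domains of every dimension at least three. Together with the elementary Example \ref{codimtwo}, this shows that each part of Question \ref{Q} has a negative answer. Finally, Corollary \ref{threefold} determines which three-dimensional isolated hypersurface singularities over a field admit a counterexample. Dimension two is the only dimension in which we do not decide the question for hypersurfaces; see Remark \ref{dimtwo}.

\section{Main result and examples}

If $F_1\xrightarrow{\varphi}F_0\to X\to 0$ is a minimal free presentation, the \emph{Auslander transpose} of $X$ is $\Tr X=\coker\varphi^*$, where $(-)^*=\Hom_R(-,R)$ \cite{AB}. We use the convention $\depth 0=\infty$, and $\ell$ denotes length. A module is a \emph{vector bundle} if it is free at every prime $\fp\neq\fm$. A homomorphism is \emph{locally split} if it becomes a split injection at every prime $\fp\ne\fm$. This property is preserved by tensoring with any module. We will use the depth lemma in the following form.

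\begin{rmk}\label{depthlemma}
Let $R$ be a domain of positive dimension.
\begin{enumerate}[\rm(i)]
\item A vector bundle is torsion-free if and only if it has positive depth, since its only possible associated primes are $(0)$ and $\fm$.
\item Let $\alpha\colon U\to V$ be a locally split map of vector bundles. If $V$ is torsion-free and $\depth U/\tors(U)\geq 2$, then $\coker\alpha$ is a torsion-free vector bundle.
\end{enumerate}
For (ii), note that $\ker\alpha$ has finite length and contains $\tors(U)$, so it equals $\tors(U)$. The exact sequence $0\to U/\tors(U)\to V\to\coker\alpha\to0$ shows that the vector bundle $\coker\alpha$ has positive depth.
\end{rmk}

We begin with the cases in which Question \ref{Q} has an affirmative answer. Neither a rank condition nor a hypothesis on the characteristic is needed here.

\begin{prop}\label{positive}
Let $R$ be a hypersurface, and let $M$ and $N$ be modules such that $M\otimes_RN$ is torsion-free. If $M/\tors(M)$ and $N/\tors(N)$ have depth at least $\dim R$, then $M$ or $N$ is torsion-free.
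\end{prop}

\begin{proof}
Put $A=M/\tors(M)$ and $B=N/\tors(N)$. The kernel of the surjection $M\otimes_RN\to A\otimes_RB$ is torsion, so this map is an isomorphism.

The ring $R$ is Cohen--Macaulay of embedding dimension at most $\dim R+1$. By prime avoidance, there is a maximal $R$-regular sequence $\mathbf{x}$ that is part of a minimal generating set of $\fm$. Then $R/(\mathbf{x})$ is Artinian with principal maximal ideal, say $(\pi)$. For a module $U$ over this ring, put $h_i(U)=\dim_k\pi^iU/\pi^{i+1}U$. The module $U$ is a direct sum of cyclic modules, and $h_i(U)$ counts the summands of length greater than $i$. Hence $h_i(U)$ is nonincreasing in $i$, and
\[
\ell(U\otimes V)=\sum_{i\ge0}h_i(U)h_i(V).
\]

Let a bar denote reduction modulo $\mathbf{x}$. We have $h_i(\overline M)\geq h_i(\overline A)$ and $h_i(\overline N)\geq h_i(\overline B)$ for all $i$. Suppose that both $M$ and $N$ have torsion. Since $\Tor_1^R(A,R/(\mathbf{x}))=0$, the kernel of $\overline M\to\overline A$ is $\overline{\tors(M)}$, which is nonzero. So $h_s(\overline M)>h_s(\overline A)$ for some $s$. Likewise $h_u(\overline N)>h_u(\overline B)$ for some $u$. By symmetry we may take $s\leq u$. Then $h_s(\overline N)\geq h_u(\overline N)>0$, and therefore
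\[
h_s(\overline M)h_s(\overline N)>h_s(\overline A)h_s(\overline B).
\]
This gives $\ell(\overline M\otimes\overline N)>\ell(\overline A\otimes\overline B)$, contrary to the isomorphism $M\otimes_RN\cong A\otimes_RB$.
\end{proof}

\begin{cor}\label{dimone}
Over a one-dimensional hypersurface, every torsion-free tensor product of two modules has a torsion-free factor.
\end{cor}

\begin{proof}
Torsion-free modules over such a ring have positive depth, so Proposition \ref{positive} applies.
\end{proof}

The corollary does not extend to codimension two.

\begin{eg}\label{codimtwo}
Let $R=k[\![x,y,z]\!]/(x^2-xz,\,y^2-yz)$, a reduced one-dimensional complete intersection on which $z$ is a non-zerodivisor. Put $M=R/(x,yz)$ and $N=R/(y,xz)$. The elements $y\in M$ and $x\in N$ are nonzero and killed by $z$, whereas $M\otimes_RN\cong k[\![z]\!]$ is torsion-free.\qed
\end{eg}

Our main result shows that the situation changes once there is enough depth.

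\begin{thm}\label{main}
Let $R$ be a local domain and let $X$ be a nonzero module with no nonzero free summand. Suppose that:
\begin{enumerate}[\rm(i)]
\item $X$ is a vector bundle;
\item $\depth X\geq2$;
\item $\Ext^1_R(X,X)=0$.
\end{enumerate}
Then there are modules $M$ and $N$ with the following properties.
\begin{enumerate}[\rm(1)]
\item Each of $M$ and $N$ contains a copy of $k$. In particular, both have torsion.
\item $M\otimes_RN$ is nonzero and torsion-free.
\item If, in addition, $X\cong\Tr X$ and $\depth R\geq3$, then $N\otimes_RN$ is torsion-free.
\end{enumerate}
\end{thm}

We give two applications before the proof. The first settles the hypersurface and domain cases of Question \ref{Q} together. The vanishing of $\Ext^1$ on which it rests is well known; compare \cite{Da2}.

\begin{eg}\label{divisor}
Let $R$ be a local domain with $\depth R\geq3$, and let $X$ be a non-principal reflexive ideal that is a vector bundle. We check that Theorem \ref{main} applies.

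The ideal $X$ has no nonzero free summand, and $\depth X\geq2$ because $X$ is a dual. The injection $R\to\Hom_R(X,X)$ has cokernel of finite length, and so it is bijective by the depth lemma. An exact sequence $0\to P\to F\to X\to0$ with $F$ free therefore induces an exact sequence
\[
0\to R\to\Hom_R(F,X)\to\Hom_R(P,X)\to\Ext^1_R(X,X)\to0.
\]
The first three modules have depth at least $3$, $2$ and $1$, respectively. Thus $\Ext^1_R(X,X)$ has positive depth. It also has finite length, so it is zero.

In particular, we may take
\[
R=k[\![x,y,z,w]\!]/(xw-yz)\qquad\text{and}\qquad X=(x,y).
\]
Here $R$ is a three-dimensional normal domain with an isolated singularity, and $X$ is a non-principal prime of height one. Hence there are $R$-modules $M$ and $N$, both with torsion, such that $M\otimes_RN$ is torsion-free.

The inclusions of $k$ in $M$ and $N$, and an embedding of $M\otimes_RN$ in a free module, remain injective after the flat extension $R\to R[\![t_1,\dots,t_n]\!]$. So there are counterexamples over normal hypersurface domains of every dimension at least three.\qed
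\end{eg}

In the second application the ring is factorial and the two factors coincide.

\begin{eg}\label{pfaffian}
Let $\varphi=(x_{ij})$ be the generic alternating $4\times4$ matrix over a field $k$. Let $Q$ be the polynomial ring in its six entries above the diagonal, localized at the origin. Put
\[
f=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23},\qquad R=Q/(f),\qquad X=\coker\varphi.
\]
The ring $R$ is the local ring at the vertex of the cone over the Grassmannian of planes in $k^4$. It is a five-dimensional factorial hypersurface with an isolated singularity. There is an alternating matrix $\psi$ with $\varphi\psi=\psi\varphi=f\cdot\mathrm{id}$, whose entries are $\psi_{ij}=\pm x_{rs}$ for $\{i,j,r,s\}=\{1,2,3,4\}$. Thus $X$ is maximal Cohen--Macaulay, hence a vector bundle, and has no nonzero free summand. Since the transpose of $\varphi$ is $-\varphi$, we have $X\cong\Tr X$.

To see that $\Ext^1_R(X,X)=0$, let $e_4$ be the last generator of $X$. The module $X/Re_4$ is presented by the first three rows of $\varphi$. The columns of that $3\times 4$ matrix are the Koszul relations on $x_{23},-x_{13},x_{12}$, together with the relation given by $f$. Setting $\fa=(x_{23},x_{13},x_{12})R$, we obtain an exact sequence
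\[
0\to R\to X\to\fa\to0.
\]
A homomorphism $X\to R/\fa$ is a row $(u_1,\dots,u_4)$ over $R/\fa$ that annihilates $\varphi$. This means that $u_4=0$ and $u_1x_{14}+u_2x_{24}+u_3x_{34}=0$. As $x_{14},x_{24},x_{34}$ is a regular sequence on $R/\fa$, such a row is a combination of Koszul relations. Up to sign, these are the first three rows of $\psi$ modulo $\fa$. The rows of $\psi$ define homomorphisms $X\to R$, so $\Hom_R(X,R)\to\Hom_R(X,R/\fa)$ is surjective. Since $\Ext^1_R(X,R)=0$, we get first $\Ext^1_R(X,\fa)=0$ and then $\Ext^1_R(X,X)=0$.

By Theorem \ref{main}(3), there is an $R$-module $N$ with torsion such that $N\otimes_RN$ is torsion-free. Over an essentially smooth algebra, Avramov and Iyengar \cite[Theorem 3.1]{AI} show that torsion-freeness passes from a tensor power to all lower powers. This example shows that their conclusion fails over a quadric cone.\qed
\end{eg}

The following observation is our means of hiding torsion from one given module. The element $\tau$ used in it corresponds to the identity of $X$ under the standard identification of $\Tor_1^R(X,\Tr X)$ with the stable endomorphism ring of $X$; see \cite[3.9]{Yo}. For an earlier example over a domain in which the torsion of one factor disappears, see \cite[4.8]{HW}.

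\begin{obs}\label{hide}
Let $X$ be a nonzero module with no nonzero free summand. Let $R^b\xrightarrow{\varphi}R^a\to X\to0$ be a minimal presentation, and put $Y=\Tr X$. Then there are exact sequences
\[
0\to k\to M_0\to X^b\to0\qquad\text{and}\qquad 0\to k\to N_0\to Y^a\to0
\]
for which the induced maps $k\otimes_RY\to M_0\otimes_RY$ and $k\otimes_RX\to N_0\otimes_RX$ are zero.

To prove this, put $P=\im\varphi\subseteq R^a$. It is minimally generated by the columns $p_1,\dots,p_b$ of $\varphi$. The module $Y$ has generators $y_1,\dots,y_b$ satisfying $\sum_i\varphi_{ji}y_i=0$ for every $j$. Consequently
\[
\tau=\sum_{i=1}^b p_i\otimes y_i\in P\otimes_RY
\]
maps to zero in $R^a\otimes_RY$. Define $\xi_i\colon P\to k$ by $\xi_i(p_l)=\delta_{il}$, and let $\xi\colon P^b\to k$ be the map with components $\xi_1,\dots,\xi_b$. Set $M_0=(R^a)^b/\ker\xi$. This module contains $P^b/\ker\xi\cong k$, with quotient $X^b$.

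Let $\tau_i\in P^b\otimes_RY$ be the copy of $\tau$ in the $i$th summand. Then $(\xi\otimes1)(\tau_i)=1\otimes y_i$, and these elements generate $k\otimes_RY$. Each $\tau_i$ vanishes in $(R^a)^b\otimes_RY$, hence in $M_0\otimes_RY$. So $k\otimes_RY\to M_0\otimes_RY$ is zero.

The columns of $\varphi^*$ also minimally generate its image, because a relation among them with a unit coefficient would define a surjection $X\to R$. The same argument, applied to $\varphi^*$, therefore produces $N_0$.\qed
\end{obs}

The modules $M_0$ and $N_0$ are not yet the ones we need. Indeed, if $R$ is a hypersurface of positive dimension and $X$ is maximal Cohen--Macaulay, then $M_0\otimes_RN_0$ has torsion by Proposition \ref{positive}. We will enlarge $N_0$ to a quotient of a direct sum of copies of $Y$.

\begin{proof}[Proof of Theorem \ref{main}]
Keep the notation of Observation \ref{hide}. We have $\dim R\geq2$, and $X$ is torsion-free by Remark \ref{depthlemma}(i). Extend the presentation of $X$ to an exact sequence $R^c\to R^b\to R^a$. Since $\Ext^1_R(X,X)=0$, applying $\Hom_R(-,X)$ gives an exact sequence
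\[
X^a\to X^b\to X^c.
\]
The cokernel of its first map is $X\otimes_RY$. Thus $X\otimes_RY$ embeds in $X^c$ and is torsion-free. It is nonzero by Nakayama's lemma, so $Y$ has positive rank. Moreover, $Y$ is a vector bundle because $X$ is one.

At each prime $\fp\neq\fm$, the module $Y_\fp$ is free and nonzero, so one of $y_1,\dots,y_b$ is part of a basis of it. Hence the map
\[
R\to Y^b,\qquad 1\mapsto(y_1,\dots,y_b),
\]
is locally split. As $R$ is a domain, this map is also injective. Choose a surjection $\rho\colon R^g\to N_0$, put $h=gb$, and let $\iota\colon R^g\to Y^h$ be the direct sum of $g$ copies of the map above. Define
\[
M=M_0\qquad\text{and}\qquad N=\coker\bigl((\rho,\iota)\colon R^g\to N_0\oplus Y^h\bigr).
\]
Because $\iota$ is injective, so is the natural map $N_0\to N$. This proves (1). Because $\rho$ is surjective, so is the natural map $Y^h\to N$.

We next show that $X\otimes_RN$ is torsion-free. Observation \ref{hide} gives $X\otimes_RN_0\cong(X\otimes_RY)^a$. Tensoring the defining sequence of $N$ with $X$ therefore yields an exact sequence
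\[
X^g\to(X\otimes_RY)^{a+h}\to X\otimes_RN\to0.
\]
Its first map is locally split, its middle term is a torsion-free vector bundle, and $\depth X\geq2$. By Remark \ref{depthlemma}(ii), $X\otimes_RN$ is a torsion-free vector bundle.

The map $k\otimes_RY^h\to M\otimes_RY^h$ is zero, and $k\otimes_RY^h\to k\otimes_RN$ is surjective. Hence $k\otimes_RN\to M\otimes_RN$ is zero. Since $M/k\cong X^b$, it follows that
\[
M\otimes_RN\cong(X\otimes_RN)^b.
\]
This module is torsion-free, and it is nonzero by Nakayama's lemma. This proves (2).

For (3), identify $Y$ with $X$ and put $B=N/k$. There is an exact sequence
\begin{equation}\label{B}\tag{\ref{main}.1}
0\to R^g\to X^{a+h}\to B\to0
\end{equation}
whose first map is locally split. Thus $B$ and $N$ are vector bundles, and
\[
\depth B\geq\min\{\depth X,\ \depth R-1\}\geq2.
\]
In particular $\tors(N)=k$ and $N/\tors(N)=B$.

The map $k\otimes_RX\to N\otimes_RX$ is zero, since it factors through the zero map $k\otimes_RX\to N_0\otimes_RX$. As $N$ is a quotient of $X^h$, the map $k\otimes_RN\to N\otimes_RN$ is zero too. Hence $N\otimes_RN\cong B\otimes_RN$. Tensoring \eqref{B} with $N$ now gives an exact sequence
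\[
N^g\to(X\otimes_RN)^{a+h}\to N\otimes_RN\to0.
\]
The first map is locally split, the middle term is a torsion-free vector bundle, and $\depth N/\tors(N)\geq2$. Another application of Remark \ref{depthlemma}(ii) shows that $N\otimes_RN$ is torsion-free.
\end{proof}

We close by relating Question \ref{Q} to Tor-rigidity. A module $M$ is \emph{Tor-rigid} if, for every module $N$ and every $n\geq1$, the vanishing of $\Tor_n^R(M,N)$ implies that of $\Tor_i^R(M,N)$ for all $i\geq n$. Auslander's argument shows that, over a reduced ring, both factors of a nonzero torsion-free tensor product $M\otimes_RN$ are torsion-free if $M/\tors(M)$ is Tor-rigid \cite[Theorem 2.1]{CW}. In dimension three, Theorem \ref{main} gives a converse that requires only one torsion-free factor. The equivalence of (i) and (ii) below is known from the work of Dao \cite{Da1,Da2}; the new implication is (iv)$\Rightarrow$(i).

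\begin{cor}\label{threefold}
Let $k$ be a field and let $R=k[\![x,y,z,w]\!]/(f)$ be a three-dimensional hypersurface with an isolated singularity. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $R$ is factorial.
\item Every $R$-module is Tor-rigid.
\item If $M\otimes_RN$ is nonzero and torsion-free, then both $M$ and $N$ are torsion-free.
\item If $M\otimes_RN$ is nonzero and torsion-free, then $M$ or $N$ is torsion-free.
\end{enumerate}
\end{cor}

\begin{proof}
The ring $R$ is a normal domain. We have just recalled (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). If $R$ is not factorial, it has a non-principal prime of height one. This ideal is reflexive, and it is a vector bundle because $R$ is regular away from $\fm$. By Example \ref{divisor}, condition (iv) fails.

(i)$\Rightarrow$(ii). We recall the argument. Hochster's pairing
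\[
\theta(M,N)=\ell(\Tor^R_{2i}(M,N))-\ell(\Tor^R_{2i+1}(M,N)),\qquad i\gg0,
\]
is additive on short exact sequences. It vanishes if one module has finite projective dimension. It also vanishes if $M\otimes_RN$ has finite length and $\dim M+\dim N\leq\dim R$ \cite{Ho}. By \cite[Proposition 2.8]{Da1}, if $\theta(M,N)=0$, then the vanishing of one $\Tor_n^R(M,N)$ implies that of all higher ones. So it suffices to prove that $\theta(R/\fp,R/\fq)=0$ for all primes $\fp$ and $\fq$.

Primes of height at most one are principal, so we may assume that $R/\fp$ and $R/\fq$ have dimension at most one. The finite length criterion then applies unless $\fp=\fq\neq\fm$. In that case choose, by prime avoidance, an $R$-regular sequence $\mathbf{x}$ in $\fp$ that generates $\fp R_\fp$. In a prime filtration of $R/(\mathbf{x})$, the factor $R/\fp$ occurs exactly once and all other factors have dimension at most one. By the cases already treated, $\theta(R/\fp,R/\fp)=\theta(R/(\mathbf{x}),R/\fp)=0$.
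\end{proof}

\begin{rmk}\label{dimtwo}
By Example \ref{pfaffian}, factoriality does not imply condition (iv) in dimension five. In dimension two, the proof of (i)$\Rightarrow$(ii) applies to every normal hypersurface $k[\![x,y,z]\!]/(f)$, factorial or not, because $\dim R/\fp\leq1$ for every nonzero prime $\fp$. So Question \ref{Q} has an affirmative answer for these rings, as is known from \cite{Da1}. We do not know the answer for arbitrary two-dimensional hypersurfaces.
\end{rmk}

\end{document}
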